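\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
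\newcommand{\cT}{\mathcal{T}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\at}{\mathfrak{a}}

\title[$\infty$-inner products and critical charts]{Infinity inner products and global critical charts for Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Hilbert scheme of points on a Calabi--Yau threefold is locally the critical locus of a function on a smooth variety, and for $\C^3$ this holds globally. We prove that for every projective Calabi--Yau threefold $X$ and all large $n$, the scheme $\Hilb^n(X)$ is not the critical locus of any holomorphic function on any complex manifold. Thus Donaldson--Thomas moduli spaces of compact threefolds need not have global critical charts. The same conclusion holds for Quot schemes of length two quotients of bundles of large rank. The obstruction is a sequence of two-loop classes built from an inner product which is only nondegenerate up to homotopy. These classes vanish for the strict inner product of a critical chart. In a smaller model, where the pairing is no longer strict, they contain a nonzero residue coming from the collision of two points.
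\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Donaldson--Thomas theory treats a moduli space $M$ of stable sheaves on a Calabi--Yau threefold $X$ as the critical locus of the holomorphic Chern--Simons functional~\cite{Tho}. Locally on $M$, this functional can be replaced by a function of finitely many variables~\cite{JS,BBJ}. For some noncompact threefolds a single function suffices. The basic example is $\Hilb^n(\C^3)$, which is the critical locus of $\tr(A[B,C])$ on a smooth variety~\cite{BBS}. Kinjo and Masuda~\cite{KM} found global critical charts for the moduli stacks of sheaves on local curves.

For projective $X$, the lack of a known global chart is the reason that vanishing cycles and matrix factorizations have to be glued~\cite{Joy,BBDJS,HHR}; see~\cite{Sze} for a survey. One does not expect such charts in general, and~\cite{KM} singles this out as the main difficulty in cohomological Donaldson--Thomas theory. As far as we know, however, no moduli space of stable sheaves on a projective Calabi--Yau threefold has been proved not to have one. There is no local obstruction, and a smooth $M$ is the critical locus of the zero function. The standard global obstruction is that the virtual canonical bundle of a critical locus is a square. It excludes some abstract d-critical loci~\cite{Joy}, but it vanishes for moduli of sheaves~\cite{NO,JU}.

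We settle the question for the Hilbert scheme of points. Throughout, $X$ is a connected smooth projective complex threefold with $K_X\cong\OO_X$. No condition is placed on $H^1(X,\OO_X)$.

\begin{theorem}\label{hilbmain}
For all sufficiently large $n$, the complex space $\Hilb^n(X)$ is not isomorphic to the critical locus of a holomorphic function on a complex manifold. More generally, it is not the zero scheme of an almost closed holomorphic $1$-form on a complex manifold.
\end{theorem}

A $1$-form $s$ is \emph{almost closed} if the coefficients of its exterior derivative lie in the ideal of its zero scheme~\cite{Beh}. The theorem is about the underlying scheme. The hypothetical chart is not required to respect the usual obstruction theory, d-critical structure or derived structure. In higher rank, two points are enough.

\begin{theorem}\label{quotmain}
If $A$ is a vector bundle on $X$ of rank at least $23$, then the conclusions of Theorem~\ref{hilbmain} hold for the scheme $\Quot_X(A,2)$ of length two quotients of $A$.
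\end{theorem}

For stable rigid $A$, these Quot schemes occur in higher rank Donaldson--Thomas theory~\cite{Ric}.

Our method has a parallel in Haney's treatment of the open Gromov--Witten potential~\cite{Han}. That potential was originally defined with a strictly cyclic pairing. Haney, building on~\cite{Tra,CL}, defines it with an $\infty$-inner product instead, which lets him work in models of the Floer complex that have no strict pairing (see also~\cite{GS}). We also allow a non-strict pairing, in an invariant with two loops. No theorem of~\cite{Han} is needed.

Suppose that $M$ is the zero scheme of a section of a bundle $E$ on a manifold $U$, with tangent complex $\TT=[T_U|_M\to E|_M]$. A critical chart identifies $\TT$ with $\TT^\vee[-1]$ term by term. We ask only for an isomorphism $\phi$ in the derived category. From $\phi$ we form the \emph{loop potentials}
\[
\Theta_j=\tr\bigl(\at^j\circ\phi^{-1}\circ\psi^\vee\circ\gamma^\flat\circ\psi\bigr).
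\]
Here $\psi\colon\TT\to T_U|_M$ is the projection, $\at$ is an Atiyah class, and $\gamma^\flat$ is contraction with $\ch_3(T_U)-\ch_3(E)$. These classes vanish when $\phi$ is strict.

We know nothing about the bundles $T_U$ and $E$, but we do know the cohomology sheaves of $\TT$. On a suitable family of subschemes, this lets us replace $\TT$ by a filtered model, one of whose graded pieces is a skyscraper sheaf. The skyscraper sits where a moving point of $X$ meets a fixed one. Its contribution to the loop potentials is nonzero by Serre duality on $X$, and the other pieces cannot cancel it. Theorem~\ref{truemain} proves this for every chart with an $\infty$-inner product.

Two ideas should be credited. The $\Theta_j$ are shifted analogues of Rozansky--Witten classes, in the form given by Kapranov, Kontsevich and Roberts--Willerton~\cite{Kap,Kon,RW}, and their vanishing is a version of the one-loop exactness of cotangent field theories~\cite{Cos}. Our use of a small range of line bundles is modelled on the window categories of~\cite{Seg}.

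We have not tried to optimize the bounds. The scheme $\Hilb^n(X)$ is smooth for $n\leq3$, and we do not determine the first $n$ for which it fails to be a critical locus. Section~\ref{affine} shows, by contrast, that in the affine case a potential for an $\infty$-inner product gives a critical chart whenever the pairing has a strict linear model.

\section{Inner products on tangent complexes}\label{inner}
This section defines the loop potentials and proves that they vanish on critical loci. Except in Section~\ref{affine}, $M$ is a projective scheme. We identify algebraic and analytic coherent sheaves on projective schemes. Pullbacks of perfect complexes are derived, while $g^*\Omega_M$ means the ordinary pullback.

\subsection{Tangent complexes}
\begin{definition}
A \emph{tangent complex} for $M$ is a perfect complex $\TT$ of Tor-amplitude $[0,1]$ with an isomorphism $\mathcal H^0(\TT^\vee)\cong\Omega_M$. An \emph{$\infty$-inner product} on it is an isomorphism $\phi\colon\TT\to\TT^\vee[-1]$ in the derived category of $M$.
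\end{definition}

For a morphism $g\colon S\to M$ from a smooth projective variety, put
\[
\cT_g=\sHom(g^*\Omega_M,\OO_S),\qquad \kappa(g)=[\cT_g]-[g^*\Omega_M]\in K_0(S).
\]
These depend only on $g$ and the scheme $M$.

\begin{lemma}\label{intrinsic}
If a tangent complex $\TT$ has an $\infty$-inner product, then
\[
\mathcal H^0(g^*\TT)\cong\cT_g,\qquad \mathcal H^1(g^*\TT)\cong g^*\Omega_M,\qquad [g^*\TT]=\kappa(g).
\]
\end{lemma}
\begin{proof}
Locally $\TT^\vee$ is a presentation of $\Omega_M$ by vector bundles, and it pulls back to a presentation of $g^*\Omega_M$. Dualizing gives the first isomorphism, and $\phi$ gives the second. The third assertion follows.
\end{proof}

Let $\cI$ be the universal ideal on $\Hilb^n(X)\times X$, and let $\pi$ denote projection along the last factor. Then
\begin{equation}\label{DT}
\DD=R\pi_*R\sHom(\cI,\cI)_0[1]
\end{equation}
is a tangent complex for $\Hilb^n(X)$, where the subscript denotes the trace-free part. Serre duality gives it an $\infty$-inner product~\cite{Tho,BF,HT}. We use $\DD$ only to compute $\cT_g$ and $\kappa(g)$.

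\subsection{Charts and potentials}
\begin{definition}
A \emph{chart} for $M$ consists of a complex manifold $U$, a holomorphic vector bundle $E$ on $U$, a section $s$ of $E$, and an isomorphism of $M$ with the zero scheme of $s$. Its tangent complex is
\[
\TT=\bigl[\,T_U|_M\xrightarrow{\ Ds\ }E|_M\,\bigr],
\]
in degrees $0$ and $1$, where $Ds$ is the derivative of $s$ along its zero scheme. An $\infty$-inner product on $\TT$ is \emph{strict} if it is represented by an isomorphism of complexes from $\TT$ to $[E^\vee|_M\to\Omega_U|_M]$.
\end{definition}

If $E=\Omega_U$ and $s$ is almost closed, then $Ds$ is symmetric, so the chart has a strict inner product. This applies in particular to $s=df$.

\begin{remark}\label{potential}
Suppose that $\varphi\colon E\to\Omega_U$ is a bundle map and that $\Phi$ is a function with
\begin{equation}\label{dPhi}
d\Phi=\varphi(s).
\end{equation}
Along $M$, the map $\varphi\circ Ds$ is the Hessian of $\Phi$. Hence $(\varphi^\vee,\varphi)$ is a chain map $\TT\to\TT^\vee[-1]$. When it is a quasi-isomorphism, we call $\Phi$ a \emph{potential} for this $\infty$-inner product. The terminology comes from~\cite[\S2.3]{Han}, where the potential satisfies~\eqref{dPhi} with
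\[
s(b)=\sum_k\mathfrak m_k(b^{\otimes k}),\qquad \varphi_b(e)=\sum_{p,q}\phi_{p,q}(b^{\otimes p}\otimes\underline e\otimes b^{\otimes q}).
\]
\end{remark}

\subsection{Loop potentials}
We use Atiyah classes and traces of perfect complexes as in~\cite{Ill,BuF}. Atiyah classes commute with morphisms and pullbacks, and traces are invariant up to sign under cyclic permutation. The Chern character $\ch_3(V)\in H^3(N,\Omega^3_N)$ of a bundle on a complex manifold $N$ is one sixth of the trace of the cube of its Atiyah class. This does not require $N$ to be compact.

Let $B$ and $F$ be smooth projective varieties. We write $\Omega_F$ also for its pullback to $B\times F$. Consider a holomorphic map $g\colon B\times F\to N$ and a class $\beta\in H^3(N,\Omega_N^3)$. Regard $3$-forms as alternating tensors, pull back by $g$, and restrict the last slot to $T_F$. The result is a morphism
\[
\beta^\flat\colon g^*T_N\longrightarrow g^*\Omega_N\otimes\Omega_F[3].
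\]
This construction commutes with restriction to points of $B$. If $g$ factors through a holomorphic map $\iota\colon N'\to N$ of manifolds, then
\begin{equation}\label{natural}
(\iota^*\beta)^\flat=(d\iota)^\vee\circ\beta^\flat\circ d\iota.
\end{equation}

\begin{definition}
Let $(U,E,s)$ be a chart with an $\infty$-inner product $\phi$, and let $\zeta\colon X\times F\to M$ be a morphism. Let $\psi\colon\TT\to T_U|_M$ be the projection, and set $\gamma=\ch_3(T_U)-\ch_3(E)$. Define
\[
\Gamma\coloneqq\phi^{-1}\circ\psi^\vee\circ\gamma^\flat\circ\psi\colon\ \zeta^*\TT\longrightarrow\zeta^*\TT\otimes\Omega_F[4].
\]
Let $\at$ denote the Atiyah class relative to $X$, which takes values in $\Omega_F[1]$. The \emph{loop potentials} are the classes
\[
\Theta_j\coloneqq\tr(\at^j\circ\Gamma)\in H^{j+4}(X\times F,\Omega_F^{j+1}),\qquad j\geq0.
\]
\end{definition}

\begin{lemma}\label{vanishing}
If $\phi$ is strict, then $\Theta_j=0$ for all $j$.
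\end{lemma}
\begin{proof}
Move $\psi$ around the trace and commute it past $\at^j$. This gives
\[
\Theta_j=\pm\tr\bigl(\at^j\circ(\psi\circ\phi^{-1}\circ\psi^\vee)\circ\gamma^\flat\bigr),
\]
where the trace is now taken on $\zeta^*T_U$. The map $\psi^\vee$ includes $\Omega_U|_M$ as the degree one term of $\TT^\vee[-1]$. A strict $\phi^{-1}$ carries this term to $E|_M$, which $\psi$ annihilates.
\end{proof}

\section{Weight filtrations}\label{weights}
We now describe the models in which the loop potentials will be computed. Fix vector spaces $W_1,W_2$ of dimension $10$, and from now on put
\[
F=\PP(W_1)\times\PP(W_2)=\PP^9\times\PP^9.
\]
Let $h,k\in H^1(F,\Omega_F)$ be the Atiyah classes of $\OO(1,0)$ and $\OO(0,1)$. The Hodge cohomology of $F$ is $\C[h,k]/(h^{10},k^{10})$. For a \emph{weight} $\lambda\in\mathbb Z^2$, put $c(\lambda)=\lambda_1h+\lambda_2k$. Finally, set
\[
\Lambda=\{-1,0,1\}^2,\qquad\alpha=(1,-1).
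\]

The bundles $\OO(\lambda)$ with $-1\leq\lambda_1,\lambda_2\leq8$, in lexicographic order, form a full exceptional collection on $F$. By~\cite{Bei,Orl}, every $K\in D^b(B\times F)$ therefore has a canonical finite filtration with graded pieces
\[
\gr_\lambda K\boxtimes\OO(\lambda),\qquad \gr_\lambda K\in D^b(B),
\]
in which the larger weights form the subobjects. The functor $\gr_\lambda$ is given by tensoring with a fixed object of $D^b(F)$ and pushing forward to $B$. Thus it is exact, acts on $K_0$, and commutes with derived restriction to points of $B$.

\begin{definition}
The complex $K$ is \emph{narrow} if $\gr_\lambda K=0$ for all $\lambda\notin\Lambda$.
\end{definition}

By Nakayama's lemma, narrowness can be checked on the fibers over $B$. Cones of maps between narrow complexes are narrow. Dualizing the filtration shows that the dual of a narrow complex is narrow, with $\gr_\lambda(K^\vee)\cong(\gr_{-\lambda}K)^\vee$ for $\lambda\in\Lambda$.

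\begin{lemma}\label{filtered}
Let $K,K'$ be narrow. Any morphism $u\colon K\to K'\otimes\Omega_F[i]$ lifts uniquely to the filtered derived category. Its graded pieces are elements
\[
\gr_\lambda u\in\Ext^{i-1}_B(\gr_\lambda K,\gr_\lambda K')\otimes H^1(F,\Omega_F).
\]
Their formation commutes with restriction to points of $B$, and with composition with morphisms between narrow complexes. If $K=K'$, then
\begin{equation}\label{additive}
\tr(\at^j\circ u)=\pm\sum_{\lambda\in\Lambda}c(\lambda)^j\,\tr(\gr_\lambda u),
\end{equation}
where $\at$ is the Atiyah class relative to $B$.
\end{lemma}
\begin{proof}
Suppose that $\lambda>\mu$ in $\Lambda$. Some coordinate of $\mu-\lambda$ is then $-1$ or $-2$. For $t=1,2$, the bundles $\OO(-t)$ and $\Omega(-t)$ on $\PP^9$ have no cohomology. By the K\"unneth formula,
\[
H^*(F,\OO(\mu-\lambda))=0,\qquad H^*(F,\Omega_F(\mu-\lambda))=0.
\]
So there are no morphisms of any degree from a piece of weight $\lambda$ to a piece of weight $\mu$, with or without the twist by $\Omega_F$. The cone of the map from filtered to unfiltered $R\Hom$ is built from these groups, and hence vanishes. This gives the unique lift of $u$, and likewise of any morphism $K\to K'$. Uniqueness gives the compatibilities. The group containing $\gr_\lambda u$ is as stated because $\Omega_F$ has cohomology only in degree one.

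By naturality, $\gr_\lambda\at$ is the relative Atiyah class of $\gr_\lambda K\boxtimes\OO(\lambda)$, which is $\mathrm{id}\otimes c(\lambda)$. The trace of a morphism in the filtered derived category of perfect complexes is the sum of the traces of its graded pieces~\cite[V.3.7]{Ill}. Applying this to $\at^j\circ u$ gives~\eqref{additive}.
\end{proof}

Let $G$ be the Grassmannian of $2$-planes in $W_1\oplus W_2$, and let $Q$ be the dual of its tautological subbundle. Taking sums of lines defines a map $\sigma\colon F\to G$, with $\sigma^*Q=\OO(1,0)\oplus\OO(0,1)$.

\begin{lemma}\label{grass}
The bundle $\sigma^*T_G$ is narrow, and $\gr_\alpha\bigl(\ch_3(Q)^\flat\bigr)\neq0$.
\end{lemma}
\begin{proof}
The Atiyah sequence of the frame bundle of $Q$ is
\[
0\longrightarrow\End Q\longrightarrow(W_1\oplus W_2)\otimes Q\longrightarrow T_G\longrightarrow0.
\]
Its boundary map $\partial\colon T_G\to\End Q[1]$ is thus the Atiyah class of $Q$, up to sign. On $F$, the first term becomes $\OO^2\oplus\OO(\alpha)\oplus\OO(-\alpha)$, and the second has weights $(1,0)$ and $(0,1)$. Hence $\sigma^*T_G$ is narrow, and $\gr_{\alpha}\partial$ and $\gr_{-\alpha}\partial$ are isomorphisms.

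As a trilinear map on $T_G[-1]$, the class $\ch_3(Q)$ is a nonzero multiple of the form $\tr(A_3(A_1A_2+A_2A_1))$ evaluated on three copies of $\partial$. The restriction of $\partial$ to $T_F$ is $\pm\operatorname{diag}(h,k)$. Therefore $\ch_3(Q)^\flat$ is a nonzero multiple of $\partial^\vee\circ b\circ\partial$, where $b$ is the bilinear form
\[
b(A_1,A_2)=\tr\bigl(\operatorname{diag}(h,k)(A_1A_2+A_2A_1)\bigr)
\]
on $\End\sigma^*Q$. The summands $\OO(\pm\alpha)$ are the off-diagonal entries, and $b$ pairs them by $h+k$. So $\gr_\alpha b\neq0$, which proves the lemma.
\end{proof}

\section{Colliding points}\label{collide}
In this section we construct the families on which the loop potentials are evaluated. For $\zeta\colon X\times F\to M$ and $x\in X$, let $\zeta_x\colon F\to M$ be the restriction, and write $\cT_x=\cT_{\zeta_x}$.

\begin{definition}\label{collision}
A \emph{collision family} in $M$ consists of a point $y\in X$ and morphisms $\zeta\colon X\times F\to M$ and $\iota\colon G\to M$, with $\zeta_y=\iota\circ\sigma$, such that:
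\begin{itemize}
\item[(i)] for every $x$, the sheaf $\zeta_x^*\Omega_M$ is locally free and $\cT_x$ is narrow;
\item[(ii)] the complexes $\gr_{\pm\alpha}\cT_x$ vanish for $x\neq y$, and have cohomology only in degrees $-1$ and $0$ for $x=y$;
\item[(iii)] $\chi(X,\gr_\alpha\kappa(\zeta))=\pm1$;
\item[(iv)] $\kappa(\iota)=r([Q]-[Q^\vee])$ for some integer $r\neq0$.
\end{itemize}
\end{definition}

These conditions involve only the scheme $M$. In the constructions below, the first factor of $X\times X$ is the parameter space. The diagonal $\Delta$ is the moving point and $X\times y$ is the fixed one. They meet transversely at $(y,y)$, so
\begin{equation}\label{transverse}
R\pi_*R\sHom(\OO_\Delta,\OO_{X\times y})\cong R\pi_*R\sHom(\OO_{X\times y},\OO_\Delta)\cong\OO_y[-3].
\end{equation}
This is unchanged if the two sheaves are twisted by line bundles.

\subsection{Quot schemes}
\begin{proposition}\label{quotfamily}
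If $A$ has rank $r\geq23$, then $M=\Quot_X(A,2)$ contains a collision family.
\end{proposition}
\begin{proof}
Choose a line bundle $L$ such that $A^\vee\otimes L$ is globally generated. Twenty general sections are independent outside a locus of codimension $r-19>3$, and so everywhere. They give a surjection $A\to(W_1\oplus W_2)^\vee\otimes L$. Fix any $y\in X$. Evaluation on lines in $W_1$ and $W_2$ gives a family of quotients
\[
A\longrightarrow\cE=\bigl(\OO(1,0)\otimes L|_\Delta\bigr)\oplus\bigl(\OO(0,1)\otimes L|_{X\times y}\bigr)
\]
over $X\times F$. This is surjective at $x=y$ as well, since the two lines are independent. It defines $\zeta$. The quotients $A\to Q\otimes L|_y$ define $\iota$.

The tangent space at a quotient $A\to T$ with kernel $K$ is $\Hom(K,T)$. For fixed $x$ we obtain an exact sequence of bundles on $F$,
\[
0\to\Hom(\cE,\cE)\to\Hom(A,\cE)\to\cT_x\to\Ext^1(\cE,\cE)\to0,
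\]
and the tangent spaces have constant dimension along $F$. The terms other than $\cT_x$ are sums of line bundles with weights in $\Lambda$. The weights $\pm\alpha$ occur only in the first and last terms, and only when $x=y$. This proves (i) and (ii). The same sequence on $G$ gives $[\cT_\iota]=r[Q]+2[\End Q]$, which proves (iv).

For (iii), let $C=R\pi_*R\sHom(\ker(A\to\cE),\cE)$ on $X\times F$. This is the cone of $R\pi_*R\sHom(\cE,\cE)\to\pi_*\sHom(A,\cE)$. The complex $C^\vee$ lies in degrees $\leq0$, and $\mathcal H^0(C^\vee)=\zeta^*\Omega_M$. Let $C_0$ be the cone obtained by keeping only the two diagonal summands of $R\sHom(\cE,\cE)$. Then $\mathcal V=\mathcal H^0(C_0^\vee)$ is the pullback of the cotangent bundle of $\Quot_X(A,1)^2$, a product of projective bundles. It is narrow, with weights $0$, $(-1,0)$ and $(0,-1)$. By~\eqref{transverse}, the map $C^\vee\to C_0^\vee$ gives an exact sequence
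\[
0\to\zeta^*\Omega_M\to\mathcal V\to\OO_y\boxtimes\bigl(\OO(\alpha)\oplus\OO(-\alpha)\bigr)\to0.
\]
The last term is supported in codimension three, so $\cT_\zeta=\mathcal V^\vee$. Hence $\gr_\alpha\kappa(\zeta)=[\OO_y]$.
\end{proof}

\subsection{A family of ideals}
For the Hilbert scheme, we replace $A$ by a family of ideals with many generators at both the moving and the fixed point. These will be powers of complete intersection ideals.

Fix a very ample $\OO_X(1)$, of degree $\nu$. Choose $e_0\geq0$ such that $\cI_\Delta(e_0,e_0)$ is globally generated. For $e>e_0+3$, let $Y\subset X$ be the transverse intersection of three sections $u_1,u_2,u_3$ of $\OO_X(e-e_0-3)$. Put $\cN=\OO_X(e_0)\boxtimes\OO_X(e)$.

\begin{lemma}\label{ci}
There are sections $g_1,g_2,g_3$ of $\cN$ which vanish on $\Delta\cup(X\times Y)$ and whose common zero scheme $D$ is finite over the first factor.
\end{lemma}
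\begin{proof}
Let $H$ be the space of sections of $\cN$ vanishing on $\Delta\cup(X\times Y)$. Let $x\in X$, and let $C\subset X$ be an irreducible subvariety of positive dimension. Some product $vu_j$, with $v\in H^0(\cI_\Delta(e_0,e_0))$, is not identically zero on $x\times C$. Its products with cubic forms lie in $H$, and they span a space of dimension at least four on $x\times C$. So vanishing on $x\times C$ has codimension at least four in $H$.

Suppose that $g_1,\dots,g_i$, with $0\leq i\leq2$, cut every fiber in pure dimension $3-i$. Consider the pairs $(x,g)\in X\times H$ for which $g$ vanishes on a component of this intersection over $x$. They form a closed set of dimension at most $3+\dim H-4$. Choose $g_{i+1}$ outside its image in $H$.
\end{proof}

Let $\cJ$ be the ideal of $D$, and let $V=\C^3$ have basis corresponding to the $g_i$. The $g_i$ form a regular sequence on every fiber. Hence $D$ is flat over $X$, of degree $\nu e^3$, and
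\[
\cJ^i/\cJ^{i+1}\cong S^iV\otimes\cN^{-i}|_D.
\]
Put $d=46$. Then $\OO/\cJ^d$ is flat over $X$, of degree $\ell(e)=\nu e^3\binom{48}{3}$.

Identify $(S^dV)^\vee$ with the forms of degree $d$ in $z_1,z_2,z_3$, so that multiplication by $v\in V$ is adjoint to the derivative $\partial_v$. Let $W$ be the span of the monomials $z_1^{2i}z_2^{44-2i}z_3^2$ for $1\leq i\leq21$. Their first partial derivatives are nonzero multiples of distinct monomials. Thus
\begin{equation}\label{independent}
V\otimes W\longrightarrow(S^{d-1}V)^\vee,\quad v\otimes w\mapsto\partial_vw,\quad\text{is injective.}
\end{equation}
Fix a decomposition $W=W_1\oplus W_2\oplus\C w_0$, a point $y\in Y$, and any subset $Y'\subset Y\setminus\{y\}$. Evaluation on lines in $W_1$, on lines in $W_2$, and on $w_0$ gives a map of families over $X\times F$,
\begin{equation}\label{family}
\cJ^d\longrightarrow\cE=\cN^{-d}\otimes\bigl(\OO(1,0)\otimes\OO_\Delta\ \oplus\ \OO(0,1)\otimes\OO_{X\times y}\ \oplus\ \OO_{X\times Y'}\bigr).
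\end{equation}
The functionals used at any one point are independent, so~\eqref{family} is surjective. Its kernel $\cI$ defines a flat family of subschemes of length
\[
n=\ell(e)+2+|Y'|.
\]
Let $\zeta\colon X\times F\to\Hilb^n(X)$ be the classifying map. Over $x=y$, replacing the first two summands of $\cE$ by $Q\otimes\OO_y$ defines $\iota\colon G\to\Hilb^n(X)$, and $\zeta_y=\iota\circ\sigma$.

\subsection{Tangent spaces of the Hilbert scheme}
Restrict~\eqref{family} to a closed point of $X\times F$, and write the result as
\[
0\to I\to\cA\to T\to0.
\]
At each point $p$, the stalk $T_p$ is killed by the maximal ideal, and $T_p^\vee$ is a subspace of $W$ once $\cN$ is trivialized.

\begin{lemma}\label{ranks}
The map $\Ext^1(\cA,\cA)_0\to\Ext^1(\cA,T)$ is surjective. The map $\Ext^i(T,\cA)\to\Ext^i(\cA,\cA)_0$ is injective for $i=1,2$.
\end{lemma}
\begin{proof}
We have $\sHom(\cA,\cA)=\OO_X$, and the higher Ext sheaves have finite length. So each group in the statement is the space of sections of the corresponding Ext sheaf.

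We check surjectivity at a point $p$ of the support of $T$. Let $R=\Sym V$, with irrelevant ideal $\mathfrak n$. The $g_i$ define a flat map $R\to\OO_{X,p}$, and $\cA_p=\mathfrak n^d\otimes_R\OO_{X,p}$. It therefore suffices to show that
\[
\Ext^1_R(\mathfrak n^d,\mathfrak n^d)\longrightarrow\Ext_R^1(\mathfrak n^d,T_p)=\Hom_\C(\Sigma,T_p)
\]
is onto. Here $\Sigma=\ker(V\otimes S^dV\to S^{d+1}V)$ is the space of linear syzygies, which minimally generates the syzygy module of $\mathfrak n^d$.

A linear map $\eta\colon S^dV\to S^{d-1}V$ extends to an $R$-linear map $R\otimes S^dV\to R$. This extension carries the syzygy module into $\mathfrak n^d$, and so defines a class in $\Ext^1_R(\mathfrak n^d,\mathfrak n^d)$. The image of this class is the restriction to $\Sigma$ of
\[
V\otimes S^dV\longrightarrow T_p,\qquad v\otimes t\longmapsto\bigl(w\mapsto\langle\partial_vw,\eta(t)\rangle\bigr),\qquad w\in T_p^\vee.
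\]
By~\eqref{independent}, every linear map $V\otimes S^dV\to T_p$ has this form. This proves surjectivity.

Injectivity for $i=2$ is the Serre dual statement. For $i=1$, use the exact sequence
\[
\sHom(\cA,\cA)\to\sHom(I,\cA)\to\sExt^1(T,\cA)\to\sExt^1(\cA,\cA).
\]
The first map is an isomorphism, since both of its terms equal $\OO_X$ by Hartogs' theorem.
\end{proof}

\begin{proposition}\label{hilbfamily}
For all sufficiently large $n$, the scheme $\Hilb^n(X)$ contains a collision family.
\end{proposition}
\begin{proof}
The number $|Y|=\nu(e-e_0-3)^3$ grows cubically in $e$, while $\ell(e+1)-\ell(e)$ grows quadratically. So every large $n$ has the form $\ell(e)+2+|Y'|$. We verify Definition~\ref{collision} for the maps constructed above, applying Lemma~\ref{intrinsic} to the complex $\DD$ of~\eqref{DT}.

Fix $x$, and write $\cA$ and $\cE$ for the restrictions of the two terms of~\eqref{family} to $x\times F$. The family $\cA$ is constant. We have $\cI\simeq[\cA\to\cE]$, and $R\sHom(\cI,\cI)_0$ is the cone of the identity map from $\OO$. Filtering the two-term complex gives a spectral sequence of sheaves on $F$ converging to the cohomology of $\zeta_x^*\DD[-1]$. Row $i$ of its first page is
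\begin{equation}\label{rows}
\Ext^i(\cE,\cA)\longrightarrow\Ext^i(\cA,\cA)_0\oplus\Ext^i(\cE,\cE)\longrightarrow\Ext^i(\cA,\cE),
\end{equation}
in columns $-1,0,1$, with all groups taken relative to $F$. Every term is a sum of line bundles with weights in $\Lambda$, and commutes with restriction to points of $F$.

The following statements hold at each point of $F$. In row $0$, only $\Hom(\cE,\cE)\to\Hom(\cA,\cE)$ remains, and it is injective. By Lemma~\ref{ranks}, the first map in row $1$ is injective, the second is surjective, and the first map in row $2$ is injective. Hence $E_2^{-1,1}=E_2^{-1,2}=0$, and we obtain an exact sequence of vector bundles
\[
0\longrightarrow\Hom(\cA,\cE)/\Hom(\cE,\cE)\longrightarrow\cT_x\longrightarrow E_2^{0,1}\longrightarrow0.
\]
The bundle $E_2^{0,1}$ is quasi-isomorphic to row $1$. The same computation at each point shows that the tangent spaces have constant dimension along $F$. Thus $\zeta_x^*\Omega_M$ is locally free and $\cT_x$ is narrow, which is (i).

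In~\eqref{rows}, the weights $\pm\alpha$ arise only from $\Ext^i(\OO_x,\OO_y)$ and $\Ext^i(\OO_y,\OO_x)$. These vanish unless $x=y$. In that case row $0$ contributes to $\gr_{\pm\alpha}\cT_y$ in degree $-1$, and row $1$ contributes in degree $0$. This is (ii).

Next expand $\kappa(\zeta)=[\zeta^*\DD]$ bilinearly, using $[\cI]=[\cJ^d]-[\cE]$. Each term is a class on $X$ times $[\OO(\lambda)]$, for some $\lambda\in\Lambda$. The only term of weight $\alpha$ comes from the morphisms from the second summand of $\cE$ to the first. Its coefficient is $\pm[\OO_y]$ by~\eqref{transverse}, which proves (iii).

Finally, the family over $G$ has class $a-[Q]\boxtimes[\OO_y]$, where $a\in K_0(X)$ has rank one. The Euler form of $X$ is alternating, and $\chi(a,\OO_y)=1$. Therefore $\kappa(\iota)=[\iota^*\DD]=[Q]-[Q^\vee]$, which is (iv).
\end{proof}

\section{The loop potentials of a collision family}\label{main}
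Fix a collision family in $M$. Let $(U,E,s)$ be any chart whose tangent complex $\TT$ has an $\infty$-inner product $\phi$. The bundles $\zeta^*T_U$ and $\zeta^*E$ need not be narrow, but the complex they form is.

\begin{lemma}\label{skyscraper}
The complex $\zeta^*\TT$ is narrow, and $\gr_\alpha\zeta^*\TT\cong\OO_y[-2]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{intrinsic} and condition (i), for every $x$ there is an exact triangle
\[
\cT_x\longrightarrow\zeta_x^*\TT\longrightarrow\cT_x^\vee[-1].
\]
So $\zeta^*\TT$ is narrow on each fiber, and hence narrow. Put $P=\gr_\alpha\zeta^*\TT$. Its derived fiber at $x$ is an extension of $(\gr_{-\alpha}\cT_x)^\vee[-1]$ by $\gr_\alpha\cT_x$. By (ii), $P$ is supported at $y$, and its derived fiber there has cohomology only in degrees $-1,\dots,2$.

The minimal model of $P$ over $\OO_{X,y}$ is therefore a complex of free modules of length at most three, with cohomology of finite length. Since $\OO_{X,y}$ has depth three, the acyclicity lemma~\cite{PS} shows that it is exact except in degree $2$. By Lemma~\ref{intrinsic} and (iii), the remaining cohomology module has length one.
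\end{proof}

\begin{theorem}\label{truemain}
Let $M$ contain a collision family. For every chart of $M$ and every $\infty$-inner product on its tangent complex, at least one of $\Theta_0,\dots,\Theta_8$ is nonzero on this family. In particular, no chart of $M$ has a strict inner product.
\end{theorem}
\begin{proof}
We first show that $\gr_\alpha\Gamma\neq0$. Regard $\iota$ as a map to $U$. By Lemma~\ref{intrinsic} and (iv),
\[
\iota^*\gamma=\ch_3(\iota^*\TT)=2r\,\ch_3(Q).
\]
Since $s\circ\iota=0$, the derivative $d\iota$ takes values in the kernel of $Ds$. It thus defines a chain map $\delta\colon\sigma^*T_G\to\zeta_y^*\TT$ with $\psi\circ\delta=d\iota$. Let $\Gamma_y$ be the restriction of $\Gamma$ to $y\times F$. By~\eqref{natural},
\[
\delta^\vee\circ\phi\circ\Gamma_y\circ\delta=(d\iota)^\vee\circ\gamma^\flat\circ d\iota=2r\,\ch_3(Q)^\flat.
\]
The maps $\delta$, $\phi$ and $\delta^\vee$ on the left are morphisms between narrow complexes. Apply $\gr_\alpha$, using Lemma~\ref{filtered}. The right side is then nonzero by Lemma~\ref{grass}. Hence $\gr_\alpha\Gamma_y\neq0$, and so $\gr_\alpha\Gamma\neq0$.

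By Lemma~\ref{skyscraper}, the element $\gr_\alpha\Gamma$ lies in $\Ext^3_X(\OO_y,\OO_y)\otimes H^1(F,\Omega_F)$. Since $X$ is projective and $K_X$ is trivial, Serre duality says that
\[
\tr\colon\Ext^3_X(\OO_y,\OO_y)\longrightarrow H^3(X,\OO_X)\cong\C
\]
is an isomorphism. Put $t_\lambda=\tr(\gr_\lambda\Gamma)$, regarded as a linear form in $h$ and $k$. We have shown that $t_\alpha\neq0$.

Suppose that $\Theta_0=\dots=\Theta_8=0$. By~\eqref{additive}, we then have
\[
\sum_{\lambda\in\Lambda}c(\lambda)^jt_\lambda=0\qquad(0\leq j\leq8)
\]
in $\C[h,k]/(h^{10},k^{10})$. Combine these relations using the coefficients of the degree eight polynomial $\prod_{\lambda\in\Lambda\setminus\{\alpha\}}(z-c(\lambda))$. Only the term $\lambda=\alpha$ survives, giving
\[
t_\alpha\prod_{\lambda\in\Lambda\setminus\{\alpha\}}\bigl(c(\alpha)-c(\lambda)\bigr)=0.
\]
This is a product of nine nonzero linear forms, and the ring has no relations in degree nine. The contradiction proves the first assertion. The second follows from Lemma~\ref{vanishing}.
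\end{proof}

\begin{proof}[Proof of Theorems~\ref{hilbmain} and~\ref{quotmain}]
An almost closed $1$-form with zero scheme $M$ is a chart with a strict inner product. By Propositions~\ref{hilbfamily} and~\ref{quotfamily}, the schemes in question contain collision families. Now apply Theorem~\ref{truemain}.
\end{proof}

\section{Comparison with the affine case}\label{affine}
The loop potentials lie in higher coherent cohomology, so they have no counterpart on an affine scheme. There, a potential in the sense of Remark~\ref{potential} can be corrected to a critical chart under a purely linear hypothesis. The argument is a global form of the local one in~\cite{BBJ}.

\begin{proposition}
Let $(U,E,s)$ be an algebraic chart for $M$ with $U$ affine, and let $\phi=(\varphi^\vee,\varphi)$ be an algebraic $\infty$-inner product with a regular potential $\Phi$. Suppose that there are a complex $\mathbb V=[\mathcal V\to\mathcal V^\vee]$ of bundles on $M$, in degrees $0,1$ and with symmetric differential, and a quasi-isomorphism $u\colon\TT\to\mathbb V$ with $\phi=u^\vee\circ u$ in the derived category. Then $M$ is the critical locus of a regular function on a smooth affine scheme.
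\end{proposition}
\begin{proof}
Since $M$ is affine, derived morphisms between these complexes are homotopy classes of chain maps. For a bundle $K$, write $C(K)=[K\xrightarrow{\mathrm{id}}K]$. Adding $C(\mathcal V)$ to the source makes $u$ surjective with contractible kernel, and this surjection splits. After adding a further contractible summand, we get
\[
\TT\oplus C(K)\cong\mathbb V\oplus C(K')
\]
with $K'$ free. The right side has symmetric differential. So $\phi\oplus0$ is homotopic to a chain map $(\varphi_0^\vee,\varphi_0)$ with $\varphi_0$ invertible.

Replace $U$ by an affine \'etale neighborhood of $M$ over which $K$ extends, and then by the total space of $K$. Add $K$ to $E$, add the tautological section to $s$, and pull back $\Phi$ and $\varphi$. The new chart has tangent complex $\TT\oplus C(K)$, so we may assume that $K=0$.

The homotopy is now a map $q\colon E|_M\to E^\vee|_M$ with
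\[
\varphi_0-\varphi=(Ds)^\vee q,\qquad\varphi_0^\vee-\varphi^\vee=q\,Ds.
\]
The transpose of $q$ satisfies the same equations, so we may take $q$ symmetric. Extend it to a symmetric form on $E$, and set $\Phi'=\Phi+\frac12q(s,s)$. Using a connection on $E$ and~\eqref{dPhi}, we find that $d\Phi'=\varphi'(s)$, where
\[
\varphi'=\varphi+q(\nabla s,-)+\tfrac12(\nabla q)(s,-).
\]
This restricts to $\varphi_0$ on $M$. On an affine neighborhood of $M$ where $\varphi'$ is invertible, $d\Phi'$ and $s$ have the same zero scheme.
\end{proof}

\end{document}
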